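\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Mc}{\mathfrak M_c}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\prt}{\partial}
\newcommand{\eps}{\varepsilon}

\title{\bf Capacitary estimates for semilinear\\ parabolic equations by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Marcus and V\'eron that the maximal
solution of $\prt_tu-\Delta u+u^q=0$ ($q>1$) in $\R^N\times(0,\infty)$, with
initial trace vanishing outside a closed set $F$, is $\sigma$-moderate. The
solution is compared directly with a variational potential of $F$, with constants
depending only on $q$. We then show that for $q\ge1+2/N$ it is comparable to a
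series of Bessel capacities $C_{2/q,q'}$. This recovers the bilateral estimate of
Marcus and V\'eron when $q>3$. When $q\le3$ the upper half of their estimate is
false as stated, and our series is the corrected form.
\end{abstract}

\noindent{\footnotesize {\it Mathematics Subject Classification.} 35K58; 35K05; 31C15.\\
{\it Key words.} Heat equation with absorption; initial trace; $\sigma$-moderate
solutions; Bessel capacities; duality; Wiener type test.}

\tableofcontents

\section{Introduction}

Let $N\ge1$, $q>1$ and $p=q'=q/(q-1)$. Put $Q_T=\R^N\times(0,T]$ and
$Q_\infty=\R^N\times(0,\infty)$. We consider nonnegative classical solutions of
\begin{equation}\label{eq}
\prt_tu-\Delta u+u^q=0\quad\text{in }Q_\infty.
\end{equation}
Every such solution is bounded by $((q-1)t)^{-1/(q-1)}$ and has an initial trace
\cite{MV2}. The trace vanishes outside a closed set $F\subset\R^N$ when
\begin{equation}\label{trace}
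u(\cdot,t)\to0\quad\text{in }L^1_{loc}(F^c)\text{ as }t\to0,
\end{equation}
and there is a largest solution $\overline u_F$ with this property. The critical
exponent is $q_c=1+2/N$. Below it, a solution is determined by its trace
\cite{MV2}. For $q\ge q_c$, isolated initial singularities are removable \cite{BF}
and uniqueness fails.

Solutions can also be built from below. Write
$H(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $P_t\mu=H(\cdot,t)*\mu$. Call a bounded
positive measure $\mu$ \emph{admissible} if it belongs to $W^{-2/q,q}(\R^N)$, or
equivalently if $\int_0^1\|P_s\mu\|_q^q\,ds<\infty$ (see the Appendix). By
\cite{BP}, \cite{MV2}, equation \eqref{eq} then has a unique solution $u_\mu$ with
initial data $\mu$. It increases with $\mu$ and satisfies
\begin{equation}\label{duhamel}
0\le u_\mu(\cdot,t)=P_t\mu-\int_0^tP_{t-s}[u_\mu^q(\cdot,s)]\,ds.
\end{equation}
A solution is \emph{$\sigma$-moderate} if it is the limit of $u_{\mu_n}$ for an
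increasing sequence of admissible measures. Set
\[
\underline u_F=\sup\{u_\mu:\ \mu\text{ admissible},\ \mu(F^c)=0\}.
\]
This family is directed and locally bounded, so by interior estimates
$\underline u_F$ is a $\sigma$-moderate solution. By \eqref{duhamel} each of these
$u_\mu$ satisfies \eqref{trace}, whence $\underline u_F\le\overline u_F$.

These notions come from the boundary trace problem for $-\Delta u+u^q=0$, where
$\sigma$-moderate solutions were introduced by Dynkin and Kuznetsov \cite{DK}. In
that setting, maximal solutions were shown to be $\sigma$-moderate by Mselati
\cite{Ms} for $q=2$, and by Marcus and V\'eron \cite{MV3} for all supercritical
exponents. The parabolic result is also due to Marcus and V\'eron
\cite[Theorem 1.2]{MV}, and it underlies the classification of positive solutions
by Gkikas and V\'eron \cite{GV}.

\begin{theorem}\label{main}
Let $q>1$ and let $F\subset\R^N$ be closed. Then $\overline u_F=\underline u_F$.
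\end{theorem}

The proof in \cite{MV}, the only one we know of, compares each of the two solutions
with a Wiener type series. It covers $F$ by small balls, and it needs Besov space
theory, the quasi-additivity of capacity, and a number of sharp estimates of
integrals and sums. We compare both solutions with the quantity that
\eqref{duhamel} suggests. Let $\Mc(F)$ be the cone of bounded positive measures
with compact support contained in $F$.

\begin{definition}
The variational potential of a closed set $F$ is
\[
\Gamma_F(x,t)=\sup_{\mu\in\Mc(F)}
\Big\{P_t\mu(x)-\int_0^tP_{t-s}\big[(P_s\mu)^q\big](x)\,ds\Big\}.
\]
\end{definition}

\begin{theorem}\label{bilateral}
For every $q>1$ there is a constant $C(q)$, independent of $N$, such that for every
closed set $F\subset\R^N$,
\[
\Gamma_F\le\underline u_F\le\overline u_F\le C(q)\,\Gamma_F\quad\text{in }Q_\infty.
\]
\end{theorem}

The first inequality is almost immediate. For the last one, the Hahn--Banach theorem
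turns a bound on $\Gamma_F(x,t)$ into a single test function, which bounds
$\overline u_F(x,t)$ after one integration by parts. No covering, Besov space theory
or singular integral is involved. Subcritical exponents and unbounded sets need no
separate treatment. Theorem \ref{main} follows by convexity, and we write $u_F$ for
the common value.

The Wiener test is now a question about the linear heat equation only.

\begin{definition}
For $(x,t)\in Q_\infty$ and $n\ge0$, put $d_n=\sqrt{nt}$, $\delta_n=\sqrt{t/(n+1)}$
and $F_n=\{y\in F:d_n\le|x-y|\le d_{n+1}\}$. With $C_{2/q,q'}$ the Bessel capacity
in $\R^N$, set
\begin{align*}
W_F(x,t)&=t^{-\frac N2}\sum_{n=0}^\infty d_{n+1}^{\,N-\frac2{q-1}}e^{-\frac n4}\,
C_{2/q,q'}\Big(\frac{F_n}{d_{n+1}}\Big),\\
V_F(x,t)&=t^{-\frac N2}\sum_{n=0}^\infty\delta_n^{\,N-\frac2{q-1}}e^{-\frac n4}\,
C_{2/q,q'}\Big(\frac{F_n}{\delta_n}\Big).
\end{align*}
\end{definition}

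The series $W_F$ is the one used in \cite{MV}. It rescales each shell by its radius,
whereas $V_F$ rescales it by its thickness. We write $A\approx B$ when
$cB\le A\le CB$, where $c,C>0$ depend only on $N$ and $q$.

\begin{theorem}\label{wiener}
Let $q\ge q_c$.
\begin{itemize}
\item[(i)] For every closed set $F$, $u_F\approx V_F$ in $Q_\infty$.
\item[(ii)] For every closed set $F$, $u_F\ge c(N,q)W_F$ in $Q_\infty$. If $q>3$,
then $u_F\approx W_F$.
\item[(iii)] If $q\le3$, there are compact sets $S_n$ such that
$u_{S_n}(0,1)/W_{S_n}(0,1)\to\infty$.
\end{itemize}
\end{theorem}

Theorem 1.4 of \cite{MV} asserts that $u_F\approx W_F$ for all $q\ge q_c$. By (iii),
\emph{its upper bound is false for $q_c\le q\le3$}, and (ii) proves all the rest of
it.

The failure can be checked independently of this paper. Take $N=q=2$ and
$F=\{x_1=0\}$. The one-dimensional very singular solution $t^{-1}f(|x_1|/\sqrt t)$
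of \cite{BPT} satisfies \eqref{eq} and \eqref{trace}, and $f(R)\sim ARe^{-R^2/4}$ as
$R\to\infty$, with $A>0$. However, at $x=(R,0)$,
\[
W_F(x,1)\le C_{1,2}(\overline B_1)\sum_{n\ge R^2-1}e^{-n/4}\le Ce^{-R^2/4}.
\]
The terms of $V_F$ do occur in \cite[\S2.4]{MV}, in the proof of the
quasi-additivity lemma. They are converted there into those of $W_F$ by a scaling
law which Bessel capacity does not obey on large sets.

Several ingredients below are borrowed. The closest precedent of Theorem
\ref{bilateral} is the work of Delmas and Dhersin \cite{DD} for $q=2$. They compare
the hitting measure of the graph of the Brownian snake with a capacity attached to
the starting point. Lemma \ref{dual} is the usual duality for $L^p$ capacities
\cite[\S2.5]{AH}. Lemma \ref{grad} is a weighted parabolic form of the truncation
inequality for positive potentials of Maz'ya, Hedberg and Adams
\cite[Chapter 3]{AH}, proved here by a splitting of Marcinkiewicz type. Test
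functions raised to the power $2q'$ go back to Baras and Pierre \cite{BP}, and the
convexity argument to \cite{MV1}. The use of \eqref{duhamel} for the lower bound and
the slicing into shells come from \cite{MV}.

Sections 2 and 3 contain the two halves of Theorem \ref{bilateral}. The proof of
Theorem \ref{main} is completed in \S4.1, and the rest of Section 4 proves Theorem
\ref{wiener}. The Appendix expresses Bessel capacity in terms of the heat kernel.

\section{Estimates from above}

{\it Notation.} Equation \eqref{eq} is invariant under
$u\mapsto t^{1/(q-1)}u(x+\sqrt t\,\cdot\,,t\,\cdot\,)$. Accordingly, each of
$X_F=\overline u_F,\underline u_F,\Gamma_F,V_F,W_F$ satisfies
\[
X_F(x,t)=t^{-\frac1{q-1}}X_{(F-x)/\sqrt t}(0,1).
\]
\emph{It is therefore enough to prove each estimate at $(x,t)=(0,1)$.} On
$Q=\R^N\times(0,1)$, put $w(y,s)=H(y,1-s)$ and $dm=w\,dy\,ds$. Then
\[
\Gamma_F(0,1)=\sup_{\Mc(F)}(M-E),\qquad
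M(\mu)=\int w(y,0)\,d\mu(y),\qquad E(\mu)=\int_Q(P_s\mu)^q\,dm.
\]
Since $(\prt_s+\Delta)w=0$,
\begin{equation}\label{L}
(\prt_s+\Delta)(wh)=w\,Lh,\qquad L=\prt_s+\Delta-\frac{y}{1-s}\cdot\nabla.
\end{equation}
Completing the square gives
\begin{equation}\label{square}
H(y,\tau)H(y-z,s)=H(z,\tau+s)\,H(y-az,as),\qquad a=\frac\tau{\tau+s}.
\end{equation}

\begin{theorem}\label{above}
Let $u\in C^{2,1}(Q_T)$ be nonnegative and satisfy $\prt_tu-\Delta u+u^q\le0$ and
\eqref{trace}. Then $u\le C(q)\Gamma_F$ in $Q_T$.
\end{theorem}

\subsection{Potentials and duality}

Let $\F$ be the cone of nonnegative Lipschitz functions with compact support in $Q$.
For $f\in\F$ define
\begin{equation}\label{phi}
\phi_f(y,s)=\frac1{w(y,s)}\int_s^1P_{r-s}[(wf)(\cdot,r)](y)\,dr.
\end{equation}
The integral is the backward heat potential of the Lipschitz function $wf$. Hence
$\phi_f$ is nonnegative, vanishes for $s$ near $1$, belongs to
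$C^{2,1}(\R^N\times[0,1])$, and satisfies $L\phi_f=-f$.

\begin{lemma}\label{dual}
Let $K\subset F$ be compact and $\gamma>\Gamma_F(0,1)$. There is $f\in\F$ such that
$\phi_f(\cdot,0)>1$ on $K$ and $\|f\|_{L^p(m)}\le2\gamma^{1/p}$.
\end{lemma}

\begin{proof}
We may assume $K\ne\emptyset$. Let
$\F_\gamma=\{f\in\F:\|f\|_{L^p(m)}\le2\gamma^{1/p}\}$. If the lemma fails, the
convex set $\{\phi_f(\cdot,0)|_K:f\in\F_\gamma\}$ does not meet the open convex set
$U=\{h\in C(K):h>1\}$. Separate them by a nonzero measure $\nu$ on $K$. Being
bounded below on $U$, $\nu$ is positive, and we normalize it by $\nu(K)=1$. Thus
$\int\phi_f(\cdot,0)\,d\nu\le1$ for $f\in\F_\gamma$.

Put $\mu=2\gamma\,\nu/w(\cdot,0)$. Then $M(\mu)=2\gamma$ and, by Fubini's theorem,
\[
\int_Qf\,P_s\mu\,dm=\int(w\phi_f)(\cdot,0)\,d\mu\le2\gamma
\qquad\forall f\in\F_\gamma.
\]
As $\F$ is dense in the positive cone of $L^p(m)$, this gives
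$\|P_s\mu\|_{L^q(m)}\le\gamma^{1/q}$. Hence $M(\mu)-E(\mu)\ge\gamma$, a
contradiction.
\end{proof}

\subsection{A gradient estimate}

\begin{lemma}\label{grad}
For every $f\in\F$,
\[
\int_{\{\phi_f<1\}}|\nabla\phi_f|^{2p}\,dm\le\frac{16^pe}{p-1}\int_Qf^p\,dm.
\]
\end{lemma}

\begin{proof}
Write $\phi=\phi_f$.

{\it Step 1: $|\nabla\phi|^2\le9\|f\|_\infty\,\phi$.} We may assume
$\|f\|_\infty=1$. Let $0\le h\le1$ and let $\xi$ be a unit vector. Since
$\int(z\cdot\xi)^4H(z,\tau)\,dz=12\tau^2$, H\"older's inequality gives
\[
|\xi\cdot\nabla P_\tau h(y)|
=\Big|\int\frac{z\cdot\xi}{2\tau}\,h(y+z)H(z,\tau)\,dz\Big|
\le\tau^{-1/2}(P_\tau h(y))^{3/4}.
\]
By \eqref{square} and \eqref{phi},
\[
\phi(y,s)=\int_0^{1-s}\theta_\tau(y)\,d\tau,\qquad
\theta_\tau(y)=P_{a\tau}[f(\cdot,s+\tau)](ay),\qquad a=1-\frac\tau{1-s}.
\]
Here $0\le\theta_\tau\le1$, and
$|\nabla\theta_\tau|\le\tau^{-1/2}\theta_\tau^{3/4}$ because $a\le1$. So for every
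$\rho>0$, by H\"older's inequality again,
\[
|\nabla\phi|\le\int_0^\rho\tau^{-1/2}d\tau
+\Big(\int_\rho^\infty\tau^{-2}d\tau\Big)^{1/4}\phi^{3/4}
=2\rho^{1/2}+\rho^{-1/4}\phi^{3/4}.
\]
Let $\rho\downarrow\phi(y,s)$.

{\it Step 2: $\int_Qe^{-\phi}|\nabla\phi|^2dm\le\int_Qf\,dm$.} The function
$h=\phi+e^{-\phi}-1$ is nonnegative, vanishes for $s$ near $1$, and satisfies
\[
Lh=e^{-\phi}|\nabla\phi|^2-(1-e^{-\phi})f.
\]
Both $h$ and $Lh$ are bounded. Multiply \eqref{L} by a cut-off function $\chi(y/R)$,
integrate over $Q$ and let $R\to\infty$. This yields
$\int_QLh\,dm=-\int(wh)(y,0)\,dy\le0$, and the claim follows.

{\it Step 3.} For $\lambda>0$, write $\phi=\phi_1+\phi_2$, where $\phi_1$ and
$\phi_2$ are the potentials of $\min(f,\lambda)\in\F$ and $(f-\lambda)_+\in\F$. On
the set
\[
A_\lambda=\{\phi<1,\ |\nabla\phi|^2>16\lambda\}
\]
we have $\phi_1,\phi_2<1$. By Step 1, $|\nabla\phi_1|\le3\sqrt\lambda$ there, so
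$|\nabla\phi_2|^2>\lambda$. Step 2, applied to $\phi_2$, gives
\[
m(A_\lambda)\le\frac e\lambda\int_Q(f-\lambda)_+\,dm.
\]
Multiply by $16^pp\lambda^{p-1}$ and integrate over $\lambda>0$.
\end{proof}

\subsection{The pointwise estimate}

\begin{proof}[Proof of Theorem \ref{above}]
After rescaling, $u$ is defined in $Q_1$ and we have to bound $u(0,1)$. Fix
$\gamma>\Gamma_F(0,1)$ and $R\ge1$. Let $f$ be given by Lemma \ref{dual} with
$K=F\cap\overline B_R$, and set
\[
\psi=\phi_f+\frac{|y|^2}{R^2},\qquad\zeta=(1-\psi)_+^{2p}.
\]
Since $2p>2$, $\zeta\in C^{2,1}(\R^N\times[0,1])$, and $\zeta(0,1)=1$. The support
of $\zeta$ lies in the compact set $\{\psi\le1\}$, which does not meet
$F\times\{0\}$. So for small $s$, $\zeta(\cdot,s)$ is supported in a fixed compact
subset of $F^c$. Consequently
\[
J(s)=\int(u\zeta w)(y,s)\,dy\quad\text{satisfies}\quad J(0+)=0,\qquad J(1-)=u(0,1).
\]
Next,
\[
L\zeta=2p(1-\psi)_+^{2p-1}(-L\psi)+2p(2p-1)(1-\psi)_+^{2p-2}|\nabla\psi|^2,
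\]
with
\[
-L\psi\le f+\frac{2|y|^2}{R^2(1-s)},\qquad
|\nabla\psi|^2\le2|\nabla\phi_f|^2+\frac{8|y|^2}{R^4}.
\]
As $2p-2=2p/q$, we get $L\zeta\le\zeta^{1/q}g$, where
\[
g=4p^2\Big(f+2|\nabla\phi_f|^2\,\mathbf 1_{\{\phi_f<1\}}
+\frac{10|y|^2}{R^2(1-s)}\Big).
\]
Now use the inequality satisfied by $u$, then \eqref{L}, and finally
$Xg-X^q\le g^p$ with $X=u\zeta^{1/q}$:
\[
J'(s)\le\int(uL\zeta-u^q\zeta)\,w\,dy\le\int g^p\,w\,dy.
\]
The function $|y|^2/(1-s)$ belongs to $L^p(m)$. Hence, by Lemmas \ref{dual} and
\ref{grad},
\[
u(0,1)\le\int_Qg^p\,dm\le C(q)\gamma+C(N,q)R^{-2p}.
\]
Let $R\to\infty$ and then $\gamma\downarrow\Gamma_F(0,1)$.
\end{proof}

\section{Estimate from below}

Together with Theorem \ref{above}, the next result proves Theorem \ref{bilateral}.

\begin{theorem}\label{below}
For every closed set $F$, $\underline u_F\ge\Gamma_F$ in $Q_\infty$.
\end{theorem}

\begin{proof}
Let $\mu\in\Mc(F)$ be supported in $B_R$, with $E(\mu)<\infty$. On
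$B_{R+1}\times(0,\frac12)$, $w$ is bounded below by a positive constant. On the rest
of $Q$, $P_s\mu$ is bounded and integrable. Hence $P_s\mu\in L^q(Q)$, that is, $\mu$
is admissible. Inserting $u_\mu(\cdot,s)\le P_s\mu$ in \eqref{duhamel}, we obtain
\[
\underline u_F(0,1)\ge u_\mu(0,1)\ge M(\mu)-E(\mu).\qedhere
\]
\end{proof}

\section{Applications}

\subsection{The maximal solution is $\sigma$-moderate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\eps=1/(2C(q))$ and $v=(1+\eps)\underline u_F-\eps\overline u_F$. By Theorem
\ref{bilateral}, $v\ge\frac12\underline u_F$. Convexity gives
$(1+\eps)\underline u_F^q\le v^q+\eps\overline u_F^q$, so $v$ is a supersolution of
\eqref{eq}.

Let $\mu$ be admissible with $\mu(F^c)=0$. Then $h=(u_\mu-v)_+$ is a subsolution of
the heat equation, bounded for $t\ge\tau>0$. Since $v\ge\frac12u_{2\mu}$, we have
$h\le P_t\mu-\frac12u_{2\mu}$. Thus \eqref{duhamel}, applied to $2\mu$, yields
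\[
\|h(\cdot,\tau)\|_1\le2^{q-1}\int_0^\tau\|P_s\mu\|_q^q\,ds\to0
\quad\text{as }\tau\to0.
\]
By the maximum principle $h(\cdot,t)\le P_{t-\tau}[h(\cdot,\tau)]$, and letting
$\tau\to0$ gives $h=0$. So $u_\mu\le v$ for every such $\mu$. Therefore
$\underline u_F\le v$, which means $\overline u_F\le\underline u_F$.
\end{proof}

\subsection{The Wiener test}

From now on $q\ge q_c$, $(x,t)=(0,1)$, and constants depend only on $N$ and $q$. The
shell $T_n=\{n\le|z|^2\le n+1\}$ has outer radius $d_{n+1}=(n+1)^{1/2}$ and
thickness at most $\delta_n=(n+1)^{-1/2}$, and $F_n=F\cap T_n$. For $\rho>0$ and $K$
compact, put
\[
E_\rho(\mu)=\int_0^{\rho^2}\|P_s\mu\|_q^q\,ds,\qquad
\Cp_\rho(K)=\sup_{\mu\in\Mc(K)}\{\mu(K)-E_\rho(\mu)\}.
\]
By Lemma \ref{bessel},
\begin{equation}\label{series}
V_F(0,1)\approx\sum_ne^{-\frac n4}\Cp_{\delta_n}(F_n),\qquad
W_F(0,1)\approx\sum_ne^{-\frac n4}\Cp_{d_{n+1}}(F_n).
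\end{equation}
We use two elementary facts. First, $\|P_s\mu\|_q$ is nonincreasing in $s$. Second,
let $\mathcal M$ and $\mathcal E$ be nonnegative functionals on a cone, homogeneous
of degrees $1$ and $q$. Multiplying the variable by $(A/B)^{p-1}$ shows that
\begin{equation}\label{homog}
\sup(A\mathcal M-B\mathcal E)=A^pB^{1-p}\sup(\mathcal M-\mathcal E)
\qquad\forall A,B>0.
\end{equation}

\begin{lemma}\label{shells}
Let $\mu=\sum\mu_n$ be a finite sum with $\mu_n\in\Mc(T_n)$. Then
\[
E(\mu)\approx\sum_ne^{-n/4}E_{\delta_n}(\mu_n).
\]
\end{lemma}

\begin{proof}
Put $\nu_n=e^{-n/4q}\mu_n$, so that the right-hand side is
$\sum E_{\delta_n}(\nu_n)$.

{\it Step 1: removing the weight.} By Jensen's inequality,
$I(s)=P_{1-s}[(P_s\mu)^q](0)$ is nonincreasing. Hence
$E(\mu)=\int_0^1I\,ds\approx\int_0^{1/2}I\,ds$. Let $0<s\le\frac12$ and set
\[
\tau=q(1-s),\qquad b=\tau+s\in[1,q],\qquad a=\tau/b\in[\tfrac12,1],\qquad
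\sigma=s/a\in[s,2s].
\]
Then $w(y,s)\approx H(y,\tau)^q$. By \eqref{square} and the change of variable
$y\mapsto ay$,
\[
I(s)\approx\big\|P_\sigma[e^{-|z|^2/4b}\mu]\big\|_q^q.
\]
We have $\frac1{4b}=\frac1{4q}+\beta s$ with
$\beta=\frac{q-1}{4qb}\in[2\eta,\frac14]$, where
$\eta=\frac{q-1}{8q^2}\le\frac1{32}$. Therefore
\begin{equation}\label{I}
I(s)\approx\Big\|\sum_ne^{-\beta(n+1)s}P_\sigma\nu_n\Big\|_q^q.
\end{equation}

{\it Step 2: lower bound.} Since $(\sum X_n)^q\ge\sum X_n^q$ for $X_n\ge0$,
\eqref{I} gives
\[
E(\mu)\ge c\sum_n\int_0^{\delta_n^2/2}\|P_{2s}\nu_n\|_q^q\,ds
=\frac c2\sum_nE_{\delta_n}(\nu_n).
\]

{\it Step 3: upper bound.} For $z\in T_n$ and $y\in\R^N$,
\[
\big||y|^2-n\big|\le1+2|z||y-z|+|y-z|^2\le1+(n+1)s+\frac{2|y-z|^2}s.
\]
Also $H(y-z,\sigma)\le2^Ne^{-|y-z|^2/16s}H(y-z,4s)$. Together these give
\[
e^{-\beta(n+1)s}P_\sigma\nu_n(y)
\le C\,e^{-\eta\left||y|^2-n\right|}\,e^{-\eta(n+1)s}P_{4s}\nu_n(y).
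\]
The sum $\sum_ne^{-\eta||y|^2-n|}$ is bounded uniformly in $y$. So \eqref{I} and
H\"older's inequality for sums yield
\[
I(s)\le C\sum_ne^{-\eta s/\delta_n^2}\|P_s\nu_n\|_q^q.
\]
By monotonicity, the integral of the $n$-th term over
$(j\delta_n^2,(j+1)\delta_n^2)$ is at most $e^{-\eta j}E_{\delta_n}(\nu_n)$. Summing
over $j\ge0$ and over $n$ ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wiener}(i)]
The elements of $\Mc(F)$ are exactly the finite sums $\mu=\sum\mu_n$ with
$\mu_n\in\Mc(F_n)$, and $M(\mu)\approx\sum e^{-n/4}\mu_n(F_n)$. By Lemma
\ref{shells} and \eqref{homog},
\[
\Gamma_F(0,1)\approx\sup_{(\mu_n)}\sum_ne^{-\frac n4}
\big(\mu_n(F_n)-E_{\delta_n}(\mu_n)\big)
=\sum_ne^{-\frac n4}\Cp_{\delta_n}(F_n).
\]
We conclude by \eqref{series} and Theorem \ref{bilateral}.
\end{proof}

\subsection{Comparison of the two series}

Define $\omega_n\ge1$ by
\begin{equation}\label{omega}
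\omega_n^{q-1}=\delta_n^{-2}\int_0^{d_{n+1}^2}
\min\Big(1,\frac{\delta_n}{\sqrt s}\Big)^{q-1}ds=1+2\int_1^{n+1}r^{2-q}\,dr.
\end{equation}
This sequence is bounded if $q>3$ and tends to infinity if $q\le3$.

\begin{lemma}\label{compare}
For every compact set $K\subset T_n$,
\[
\Cp_{d_{n+1}}(K)\le\Cp_{\delta_n}(K)\le C\omega_n\Cp_{d_{n+1}}(K).
\]
For $S_n=\{n+\frac14\le|z|^2\le n+\frac34\}$ we also have
$\Cp_{\delta_n}(S_n)\ge c\,\omega_n\Cp_{d_{n+1}}(S_n)$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_n$ and $d=d_{n+1}$. The first inequality holds because
$E_\delta\le E_d$.

{\it Step 1: the second inequality.} Let $\mu\in\Mc(K)$ and $s\ge\delta^2$, and let
$T'$ be the $\delta$-neighborhood of $T_n$. If $|z-\xi|<\delta$, then
$H(y-\xi,s)\le CH(y-z,2s)$ and $H(z-\xi,\delta^2)\ge c\delta^{-N}$. Averaging over
$z\in B_\delta(\xi)$ and integrating against $d\mu(\xi)$, we get
\[
P_s\mu\le CP_{2s}[\mathbf 1_{T'}P_{\delta^2}\mu].
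\]
The set $T'$ is a union of concentric spheres whose radii fill an interval of length
at most $3\delta$. So $|T'\cap B_r(y)|\le C\delta r^{N-1}$ for every ball, and
therefore $P_{2s}\mathbf 1_{T'}\le C\delta/\sqrt s$. H\"older's inequality, in the
form $(P_{2s}[\mathbf 1_{T'}h])^q\le(P_{2s}\mathbf 1_{T'})^{q-1}P_{2s}[h^q]$, now
gives
\[
\|P_s\mu\|_q^q\le C\Big(\frac\delta{\sqrt s}\Big)^{q-1}\|P_{\delta^2}\mu\|_q^q
\le C\Big(\frac\delta{\sqrt s}\Big)^{q-1}\delta^{-2}E_\delta(\mu).
\]
Hence $E_d(\mu)\le C\omega_n^{q-1}E_\delta(\mu)$. We conclude by \eqref{homog},
since $(q-1)(p-1)=1$.

{\it Step 2: the sets $S_n$.} Note that $|S_n|\approx d^{N-1}\delta$. The measure
$k\mathbf 1_{S_n}dz$ has $E_\delta\le\delta^2k^q|S_n|$, so
\[
\Cp_\delta(S_n)\ge|S_n|\sup_{k>0}(k-\delta^2k^q)=c\,|S_n|\,\delta^{-\frac2{q-1}}.
\]
Now let $\mu\in\Mc(S_n)$ and $s\le d^2$. The $\sqrt s$-neighborhood of $S_n$ has
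volume at most $C|S_n|\max(1,\sqrt s/\delta)$, and the integral of $P_s\mu$ over it
is at least $c\mu(S_n)$. By H\"older's inequality and \eqref{omega},
\[
E_d(\mu)\ge c\,\mu(S_n)^q\,|S_n|^{1-q}\,\delta^2\omega_n^{q-1}.
\]
Hence $\Cp_d(S_n)\le C|S_n|\,\delta^{-2/(q-1)}\omega_n^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wiener}(ii) and (iii)]
By \eqref{series} and Lemma \ref{compare}, $W_F\le CV_F$, and $V_F\le CW_F$ if
$q>3$. For $F=S_n$ each series has a single nonzero term, and
$V_{S_n}(0,1)\approx\omega_nW_{S_n}(0,1)$. Both assertions now follow from (i).
\end{proof}

\noindent{\it Remark.} For $q_c\le q\le3$, the same argument shows that the upper
bound of \cite{MV} becomes true when the $n$-th term of $W_F$ is multiplied by
$\omega_n$, and that no factor of smaller order will do. Here
$\omega_n\approx(n+1)^{(3-q)/(q-1)}$ if $q<3$, and
$\omega_n\approx\sqrt{\log(n+2)}$ if $q=3$. By Theorem \ref{above}, all our upper
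bounds also hold for nonnegative subsolutions satisfying \eqref{trace}.

\appendix
\section{Appendix}

Let $G_\alpha$ be the Bessel kernel, and
$C_{\alpha,p}(K)=\inf\{\|f\|_p^p:f\ge0,\ G_\alpha*f\ge1\text{ on }K\}$. We quote two
classical results. The first is the dual formula \cite[Theorem 2.5.1]{AH}: for $K$
compact,
\begin{equation}\label{dualcap}
C_{\alpha,p}(K)=\sup_{0\ne\mu\in\Mc(K)}
\Big(\frac{\mu(K)}{\|G_\alpha*\mu\|_q}\Big)^p.
\end{equation}
The second is Wolff's inequality (\cite{HW}, \cite[Theorem 4.5.2]{AH}): if
$0<\alpha p\le N$, then for every positive measure $\mu$, with constants depending
on $N$, $\alpha$ and $p$,
\begin{equation}\label{wolff}
\|G_\alpha*\mu\|_q^q\approx\int\!\!\int_0^1
\Big(\frac{\mu(B_r(x))}{r^{N-\alpha p}}\Big)^{q-1}\frac{dr}r\,d\mu(x).
\end{equation}
We take $\alpha=2/q$. Then $\alpha p=2/(q-1)$, and $\alpha p\le N$ means $q\ge q_c$.
The following consequence is well known.

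\begin{lemma}\label{bessel}
Let $q\ge q_c$. For bounded positive measures $\mu$, compact sets $K$ and $\rho>0$,
\[
E_1(\mu)\approx\|G_{2/q}*\mu\|_q^q,\qquad
\Cp_\rho(K)\approx\rho^{N-\frac2{q-1}}C_{2/q,q'}(K/\rho).
\]
\end{lemma}

\begin{proof}
Partition $\R^N$ into a grid of cubes $D_j$, $j\in\mathbb Z^N$, of diameter $r/2$.
Put $a_j=\mu(D_j)$ and $a_j^*=\sum_ke^{-|j-k|}a_k\ge a_j$. For $x\in D_j$, both
$\mu(B_r(x))$ and $r^NP_{r^2}\mu(x)$ lie between $ca_j$ and $Ca_j^*$. By Young's
inequality $\sum(a_j^*)^q\le C\sum a_j^q$, so
\[
r^{N(q-1)}\|P_{r^2}\mu\|_q^q\approx\sum_ja_j^q
\approx\int\mu(B_r(x))^{q-1}\,d\mu(x).
\]
Multiply by $r^{1-N(q-1)}$, integrate over $0<r<1$ and use \eqref{wolff}. This
proves the first assertion.

Since $\sup_{\lambda>0}(\lambda A-\lambda^qB)=c(q)A^pB^{1-p}$, the first assertion
and \eqref{dualcap} give the second for $\rho=1$. Finally, let $\kappa=N-2/(q-1)$
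and $\mu(\cdot)=\rho^\kappa\nu(\cdot/\rho)$. Then $\mu(K)=\rho^\kappa\nu(K/\rho)$
and $E_\rho(\mu)=\rho^\kappa E_1(\nu)$, so $\Cp_\rho(K)=\rho^\kappa\Cp_1(K/\rho)$.
\end{proof}

\noindent{\it Remark.} In particular, for a bounded positive measure the condition
$\mu\in W^{-2/q,q}$, that is $G_{2/q}*\mu\in L^q$, is equivalent to
$E_1(\mu)<\infty$. For $q<q_c$ both conditions always hold, because
$G_{2/q}\in L^q(\R^N)$ and $H\in L^q(Q_1)$. Reading $W^{-2/q,q}$ as a Besov space
gives the same measures, since $E_1^{1/q}$ is the usual heat kernel norm of
$B^{-2/q}_{q,q}$.

\end{document}
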